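\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newenvironment{proofclaim}{\noindent{\it Proof of Claim.}}{\hfill $\diamond$ \medskip}

\newcommand{\bfw}{\mathrm{bfw}}
\newcommand{\rw}{\mathrm{rw}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\rk}{\mathrm{rk}}

\title{Bounded blind flip-width implies bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Blind Flipper} game on a graph $G$, an invisible Runner travels at speed $r$. In each round, the Flipper splits the vertices into at most $k$ parts and complements the adjacencies between some pairs of parts. The Flipper wins by isolating the Runner, and the least $k$ for which this can be guaranteed is the blind flip-width $\bfw_r(G)$. Toru\'nczyk asked whether the classes of bounded blind flip-width are those of bounded linear clique-width. They are not, because strategies that allow recontamination are stronger than monotone ones. It remained open whether bounded blind flip-width at least forces bounded clique-width, which was known for weakly sparse classes.

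We prove that it does, already at speed one. More precisely, every graph $G$ has rank-width at most $96\,\bfw_1(G)$, and this is optimal up to the constant. We also show that $\bfw_r(G)\leq (2r+2)\,\bfw_1(G)^{r+1}$, so that speed one determines boundedness at every finite speed. We conclude with a converse: a class has bounded clique-width if and only if it consists of vertex-minors of the graphs of some class of bounded blind flip-width.
\end{abstract}

\section{Introduction}

The \textsc{Blind Flipper} game is played by a Flipper and a Runner on a graph $G$, with two fixed positive integers $k$ and $r$. A \emph{$k$-flip} of $G$ is obtained by partitioning $V(G)$ into at most $k$ parts and complementing the adjacencies between some pairs of parts. In each round, the Flipper announces a new $k$-flip of $G$, and the Runner follows a path of length at most $r$ in the previous one. The Runner loses upon ending at a vertex that is isolated in the new flip. The Flipper never sees the Runner, so a strategy for the Flipper is a sequence of flips fixed in advance. The least $k$ for which there is a winning sequence is the \emph{radius-$r$ blind flip-width} $\bfw_r(G)$. A class of graphs has \emph{bounded blind flip-width} if $\bfw_r$ is bounded on it for every finite $r$.

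The game was introduced by Toru\'nczyk~\cite{Tor23}, together with the version in which the Runner is visible. A visible Runner of infinite speed can be caught with a bounded number of parts exactly in the classes of bounded clique-width. At finite speeds, the visible game leads to a much larger family, which contains all classes of bounded expansion and all classes of bounded twin-width~\cite{Tor23}. For an invisible Runner, bounded linear clique-width is sufficient, since the Flipper can isolate the vertices one after the other along a linear layout. Toru\'nczyk asked whether it is also necessary. Buffi\`ere, Campbell, Hendrey and Ossona de Mendez~\cite{BCHO25} studied the corresponding game for sparse graphs, where the answer is negative. They also proved that this sparse game cannot be won on graphs of large treewidth. Thus, in weakly sparse classes (those excluding a complete bipartite subgraph), bounded blind flip-width implies bounded clique-width. Whether this implication holds for all classes was left open.

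In this paper, we prove the implication for all classes, and we show that no stronger conclusion preserved by vertex-minors is possible.

\medskip
\noindent{\bf Searching for a slow invisible fugitive.}
When an invisible fugitive is arbitrarily fast, searchers never gain by letting a cleared vertex be recontaminated~\cite{LP93,BS91}, and their number is governed by the pathwidth. A slow fugitive is different, because the searchers can push it far along a long path, leave, and return before it does. In this way, Bernshteyn and Lee~\cite{BL22} obtained graphs of bounded inspection number and arbitrarily large pathwidth. Dissaux, Fioravantes, Gahlawat and Nisse~\cite{DFGN23} proved that every tree has a subdivision on which two hunters win the \textsc{Hunters and Rabbit} game. A similar statement holds for blind cops on graphs of bounded treewidth~\cite{BCHO25}. Consequently, one cannot hope to read a decomposition of the graph off a winning strategy by first making it monotone.

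Lower bounds in these games usually come from isoperimetric inequalities: if all sets of a certain size have many neighbours, the territory of the fugitive never shrinks below that size~\cite{AFGP16,BG19,BL22}. For sparse graphs, suitable subgraphs are provided by a theorem of Dvo\v{r}\'ak and Norin~\cite{DN19}, which bounds the treewidth in terms of balanced separators of subgraphs; see also the shorter proof by Houdrouge, Miraftab and Morin~\cite{HMM25}. Both proofs rely on flows or disjoint paths. In a dense graph these are not available, since a single flip can destroy arbitrarily many disjoint paths. We follow the plan of~\cite{HMM25}, replacing the paths by an extremal choice and the submodularity of the cut-rank.

\medskip
\noindent{\bf Our contribution.}
Section~\ref{sec:prelim} contains the definitions and three simple lemmas. In Section~\ref{sec:main}, we introduce \emph{barriers}, and we show that a barrier lets the Runner escape and that every graph of large rank-width has one. This gives our main result, $\rw(G)\leq 96\,\bfw_1(G)$ for every graph $G$ (Theorem~\ref{thm:main}). In Section~\ref{sec:radius}, we prove that $\bfw_r(G)\leq(2r+2)\,\bfw_1(G)^{r+1}$ (Theorem~\ref{thm:radius}). In Section~\ref{sec:converse}, we use recontamination to show that every graph of rank-width $w$ is a vertex-minor of a graph $H$ with $\bfw_1(H)\leq 2^{2w+4}$ (Theorem~\ref{thm:converse}). This yields a characterisation of bounded clique-width by the \textsc{Blind Flipper} game (Corollary~\ref{cor:char}). Some open questions are collected in Section~\ref{sec:future}.

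\section{Preliminaries}\label{sec:prelim}

All graphs are finite, simple, undirected and non-empty. For a graph $G=(V,E)$ and $X\subseteq V$, let $N^r_G[X]$ be the set of vertices at distance at most $r$ from $X$, and let $N_G[X]=N^1_G[X]$. Let $I(G)$ be the set of isolated vertices of $G$. Two distinct vertices $u,v$ are \emph{twins} if every other vertex is adjacent to both of them or to neither. A graph is \emph{twin-free} if it has no twins.

\paragraph{\textsc{Blind Flipper} game.}
A graph $G'$ on $V$ is a \emph{$k$-flip} of $G$ if $V$ has a partition into at most $k$ parts with the following property. For any two parts $P,Q$, possibly equal, either $G$ and $G'$ agree on all pairs of distinct vertices $u\in P$, $v\in Q$, or they disagree on all of them. In particular, $G$ is a $k$-flip of itself.

A \emph{$k$-strategy} is a finite sequence $(G_1,\dots,G_m)$ of $k$-flips of $G$. Set $G_0=G$. The \emph{territories} of the Runner at speed $r$ are
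\[
X_0=V,\qquad X_i=N^r_{G_{i-1}}[X_{i-1}]\setminus I(G_i)\quad\text{for }1\leq i\leq m .
\]
Thus $X_i$ is the set of vertices that the Runner may occupy after round $i$ without having lost. The strategy is \emph{winning} if $X_m=\emptyset$, and $\bfw_r(G)$ is the least $k$ for which there is a winning $k$-strategy. The edgeless graph on $V$ is a $|V|$-flip of $G$, so $\bfw_r(G)\leq |V|$.

\begin{lemma}\label{lem:induced}
If $H$ is an induced subgraph of $G$, then $\bfw_r(H)\leq\bfw_r(G)$.
\end{lemma}
\begin{proof}
Restrict every flip of a winning strategy to $V(H)$. A path in a restricted flip is a path in the original flip, and a vertex of $H$ that is isolated in the original flip is isolated in the restricted one. By induction, each territory in $H$ is contained in the corresponding territory in $G$.
\end{proof}

\begin{lemma}\label{lem:isolated}
If $G$ is twin-free and $G'$ is a $k$-flip of $G$, then $|I(G')|\leq k$.
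\end{lemma}
\begin{proof}
Suppose that $u,v\in I(G')$ are distinct and lie in the same part. For any other vertex $x$, the pairs $ux$ and $vx$ are non-edges of $G'$, and either both were complemented or neither was. Hence $u$ and $v$ are twins in $G$, a contradiction.
\end{proof}

\paragraph{Rank-width.}
Let $A$ be the adjacency matrix of $G$ over $\mathbb{F}_2$. For disjoint $X,Y\subseteq V$, let $\rk(X,Y)$ be the rank of the submatrix $A[X,Y]$. For $Z\subseteq U\subseteq V$, let
\[
\rho_U(Z)=\rk(Z,U\setminus Z),
\]
and write $\rho$ for $\rho_V$. The function $\rho_U$ is the \emph{cut-rank} function of $G[U]$. It satisfies $\rho_U(Z)=\rho_U(U\setminus Z)$ and is submodular~\cite{OS06}:
\begin{equation}\label{eq:sub}
\rho_U(X\cap Y)+\rho_U(X\cup Y)\leq\rho_U(X)+\rho_U(Y).
\end{equation}
Applying~\eqref{eq:sub} to $X$ and $U\setminus Y$ gives
\begin{equation}\label{eq:posi}
\rho_U(X\setminus Y)+\rho_U(Y\setminus X)\leq\rho_U(X)+\rho_U(Y).
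\end{equation}

A \emph{layout} of a non-empty set $S\subseteq V$ is a rooted tree in which every node has at most two children and whose leaves are the vertices of $S$. Its \emph{width} is the maximum of $\rho(L)$ over all nodes, where $L$ is the set of leaves below the node. Ranks are always computed in the whole graph $G$. The \emph{rank-width} $\rw(G)$ is the minimum width of a layout of $V$. Oum and Seymour~\cite{OS06} proved that the clique-width $\cw(G)$ satisfies
\begin{equation}\label{eq:cw}
\rw(G)\leq\cw(G)\leq 2^{\rw(G)+1}-1 .
\end{equation}

\begin{lemma}\label{lem:twins}
Every graph $G$ has a twin-free induced subgraph $H$ with $\rw(G)\leq\max\{1,\rw(H)\}$.
\end{lemma}
\begin{proof}
Let $u,v$ be twins. In a layout of $G-v$, replace the leaf $u$ by a node with children $u$ and $v$. The two new leaves have cut-rank at most $1$. The matrix of every other node only gains a repeated row or column. Hence $\rw(G)\leq\max\{1,\rw(G-v)\}$. Repeat until no twins remain.
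\end{proof}

\section{Blind flip-width and rank-width}\label{sec:main}

The following obstruction is an isoperimetric inequality for the cut-rank, required at a single size and inside a single set of vertices.

\begin{definition}
Let $a\geq1$ be an integer. A \emph{barrier of order $a$} in $G$ is a pair $(U,s)$, with $U\subseteq V(G)$ and $1\leq s<|U|$, such that $\rho_U(Z)\geq a$ for every $Z\subseteq U$ with $|Z|=s$.
\end{definition}

\subsection{A barrier lets the Runner escape}

The subgraph $G[U]$ may have many twins, and a flip of $G[U]$ may then isolate many vertices. For this reason, we let the Runner play in the whole graph and use $U$ only for counting.

\begin{lemma}\label{lem:escape}
If a twin-free graph $G$ has a barrier of order $2k$, then $\bfw_1(G)>k$.
\end{lemma}
\begin{proof}
Let $(U,s)$ be the barrier and let $(G_1,\dots,G_m)$ be any $k$-strategy. We show by induction that $|X_i\cap U|\geq s$ for all $i$. This holds for $i=0$.

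Let $i\geq1$ and choose $Z\subseteq X_{i-1}\cap U$ with $|Z|=s$. Let $A'$ be the adjacency matrix of $G_{i-1}$. The difference between $A[Z,U\setminus Z]$ and $A'[Z,U\setminus Z]$ has at most $k$ distinct rows, so its rank is at most $k$. Therefore $A'[Z,U\setminus Z]$ has rank at least $2k-k=k$, and in particular it has at least $k$ non-zero columns. This means that $N_{G_{i-1}}[Z]$ contains at least $s+k$ vertices of $U$. By Lemma~\ref{lem:isolated}, at most $k$ of them are isolated in $G_i$. The others belong to $X_i$.
\end{proof}

\subsection{Graphs of large rank-width have barriers}

Let us first explain the idea. To build a layout, we must split a set $S$ of moderate cut-rank into a bounded number of smaller sets of moderate cut-rank. The absence of barriers lets us halve any set of vertices along a cut of small rank. However, a half may be responsible for the whole rank between $S$ and $V\setminus S$, and then repeated halving makes the cut-rank grow without bound.

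We therefore halve a carefully chosen set $U$, grown from a basis $W$ of the cut of $S$. The choice ensures that a piece of $U$ that is small, and is separated from the rest of $U$ by a cut of small rank, also has small rank towards $W$ and towards the vertices outside $U$. The set $U$ plays the role of the last term of a $W$-sequence in~\cite{HMM25}.

\begin{lemma}\label{lem:structure}
If $G$ has no barrier of order $a$, then $\rw(G)\leq48a$.
\end{lemma}
\begin{proof}
Let $w=24a$. We prove the following statement by induction on $|S|$:
\begin{center}
every non-empty $S\subseteq V$ with $\rho(S)\leq w$ has a layout of width at most $2w$.
\end{center}
The lemma is the case $S=V$, since $\rho(V)=0$.

The statement is clear if $|S|=1$. If $|S|>1$ and $\rho(S)<w$, take any $v\in S$. Then $\rho(S\setminus\{v\})\leq\rho(S)+1\leq w$, and we join the leaf $v$ and a layout of $S\setminus\{v\}$ under a new root. Hence we may assume that $\rho(S)=w$.

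Choose $W\subseteq V\setminus S$, with $|W|=w$, whose columns form a basis of the column space of $A[S,V\setminus S]$. Then
\begin{equation}\label{eq:basis}
\rho(T)=\rk\bigl(T,(S\cup W)\setminus T\bigr)\qquad\text{for every }T\subseteq S.
\end{equation}

\medskip
\noindent{\bf Choice of $U$.}
For $W\subseteq U\subseteq S\cup W$ and $Z\subseteq U$, let
\[
f_U(Z)=\rho_U(Z)+|Z\cap W|.
\]
Call a pair $(U,\ell)$ \emph{admissible} if $W\subseteq U\subseteq S\cup W$, $\ell\geq2$ is an integer, $|U|\geq(\ell-1)w$, and
\begin{equation}\label{eq:adm}
|Z|\leq\ell\,f_U(Z)\qquad\text{for every }Z\subseteq U .
\end{equation}
The pair $(W,2)$ is admissible, and $\ell$ is bounded over admissible pairs. Fix an admissible pair with $\ell$ maximum and, subject to this, $|U|$ maximum. Taking $Z=U$ in~\eqref{eq:adm} gives $|U|\leq\ell w$. If equality held, then $(U,\ell+1)$ would be admissible. Thus
\begin{equation}\label{eq:size}
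(\ell-1)w\leq|U|<\ell w .
\end{equation}

Call $Z\subseteq U$ \emph{tight} if equality holds in~\eqref{eq:adm}. The empty set is tight. The function $Z\mapsto\ell f_U(Z)-|Z|$ is non-negative, and it is submodular by~\eqref{eq:sub}. Hence the union of two tight sets is tight. Let $C$ be the union of all tight sets and let $Y=U\setminus C$. By~\eqref{eq:size},
\begin{equation}\label{eq:C}
f_U(C)=|C|/\ell<w .
\end{equation}

\begin{claim}\label{cl:span}
For every $v\in S\setminus U$, the row $A[\{v\},Y]$ is a linear combination of the rows of $A[C,Y]$.
\end{claim}
\begin{proofclaim}
Let $U'=U\cup\{v\}$. The pair $(U',\ell)$ is not admissible, so some $Z'\subseteq U'$ satisfies $|Z'|>\ell f_{U'}(Z')$. Let $Z=Z'\setminus\{v\}$. The matrix $A[Z,U\setminus Z]$ is a submatrix of $A[Z',U'\setminus Z']$, and $v\notin W$. Hence $f_U(Z)\leq f_{U'}(Z')$, and
\[
\ell f_U(Z)\leq\ell f_{U'}(Z')<|Z'|\leq|Z|+1\leq\ell f_U(Z)+1 .
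\]
All these terms are integers, so the three weak inequalities are equalities. That is, $v\in Z'$, the set $Z$ is tight, and $\rk(Z\cup\{v\},U\setminus Z)=\rk(Z,U\setminus Z)$. The last equality says that $A[\{v\},U\setminus Z]$ is a combination of the rows of $A[Z,U\setminus Z]$. Since $Z\subseteq C$, we have $Y\subseteq U\setminus Z$, and the claim follows by restricting to the columns in $Y$.
\end{proofclaim}

We split $S$ into $S\setminus Y$ and $S\cap Y$. The first part already has smaller cut-rank than $S$.

\begin{claim}\label{cl:outer}
$\rho(S\setminus Y)<w$.
\end{claim}
\begin{proofclaim}
By~\eqref{eq:basis}, $\rho(S\setminus Y)=\rk(S\setminus Y,\,W\cup Y)\leq|W\setminus Y|+\rk(S\setminus Y,Y)$. We have $W\setminus Y=C\cap W$. Every vertex of $S\setminus Y$ lies in $C$ or in $S\setminus U$, so Claim~\ref{cl:span} gives $\rk(S\setminus Y,Y)\leq\rk(C,Y)=\rho_U(C)$. Hence $\rho(S\setminus Y)\leq f_U(C)$, and we conclude by~\eqref{eq:C}.
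\end{proofclaim}

The second part will be cut further. For $P\subseteq U$, let $T(P)=P\cap Y\cap S$.

\begin{claim}\label{cl:piece}
For every $P\subseteq U$,
\[
\rho(T(P))\leq\rho_U(P)+\frac{|P|}{\ell}+|P\cap W|
\qquad\text{and}\qquad
|P\cap W|\leq\rho_U(P)+\frac{|P|+w}{\ell}.
\]
\end{claim}
\begin{proofclaim}
We use~\eqref{eq:basis} with $T=T(P)$. The set $(S\cup W)\setminus T$ of columns is the union of
\[
U\setminus(P\cap Y),\qquad P\cap Y\cap W,\qquad\text{and}\qquad S\setminus U .
\]
Since $T\subseteq Y$ and $A$ is symmetric, Claim~\ref{cl:span} shows that the columns in $S\setminus U$ are combinations of the columns in $C$. Moreover, $C\subseteq U\setminus(P\cap Y)$. Therefore
\[
\rho(T)\leq\rk\bigl(T,U\setminus(P\cap Y)\bigr)+|P\cap W|\leq\rho_U(P\cap Y)+|P\cap W| .
\]
Now $P\cap Y=P\setminus C$, so~\eqref{eq:posi} gives $\rho_U(P\cap Y)\leq\rho_U(P)+\rho_U(C)-\rho_U(C\setminus P)$. Using the tightness of $C$, and~\eqref{eq:adm} for $C\setminus P$, we get
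\[
\rho_U(C)-\rho_U(C\setminus P)\leq f_U(C)-f_U(C\setminus P)\leq\frac{|C|-|C\setminus P|}{\ell}\leq\frac{|P|}{\ell}.
\]
This proves the first inequality. For the second, apply~\eqref{eq:size} and then~\eqref{eq:adm} with $Z=U\setminus P$:
\[
(\ell-1)w-|P|\leq|U\setminus P|\leq\ell\bigl(\rho_U(P)+w-|P\cap W|\bigr).
\]
Dividing by $\ell$ and rearranging completes the proof.
\end{proofclaim}

\noindent{\bf Halving three times.}
Let $P\subseteq V$ with $|P|\geq2$. The pair $(P,\lfloor|P|/2\rfloor)$ is not a barrier of order $a$. Hence $P$ can be split into two \emph{halves} $P',P''$, each of size at most $\lceil|P|/2\rceil$, with $\rk(P',P'')<a$.

Split $U$ in this way, then split its two halves, and then the four resulting sets. This is possible because $|U|\geq w\geq24$. We obtain a complete binary tree of height $3$ whose nodes are subsets of $U$. If $P'$ is a half of $P$, then $\rho_U(P')<\rho_U(P)+a$. Since $w$ is divisible by $8$, it follows from~\eqref{eq:size} that a node $P$ of depth $i$ satisfies
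\[
|P|\leq\frac{\ell w}{2^i}\qquad\text{and}\qquad\rho_U(P)\leq i(a-1).
\]
For a node $P$ of any depth $i\in\{0,1,2,3\}$, the first inequality of Claim~\ref{cl:piece} gives
\begin{equation}\label{eq:inner}
\rho(T(P))\leq i(a-1)+\frac{w}{2^i}+w\leq2w .
\end{equation}
For a node $P$ of depth $3$, the two inequalities together, with $\ell\geq2$, give
\begin{equation}\label{eq:leaf}
\rho(T(P))\leq2\rho_U(P)+\frac{2|P|}{\ell}+\frac{w}{\ell}<6a+\frac w4+\frac w2=w .
\end{equation}

The set $S\setminus Y$ and the eight sets $T(P)$, for $P$ of depth $3$, partition $S$; some of them may be empty. By Claim~\ref{cl:outer} and~\eqref{eq:leaf}, each has cut-rank less than $w=\rho(S)$. In particular, each is a proper subset of $S$, and by induction each non-empty one has a layout of width at most $2w$.

Attach the layouts of the sets $T(P)$ at the leaves of the binary tree, discarding the nodes $P$ with $T(P)=\emptyset$. By~\eqref{eq:inner}, this is a layout of $T(U)=S\cap Y$ of width at most $2w$. Finally, place it under a new root, together with the layout of $S\setminus Y$ if this set is non-empty. The root has cut-rank $\rho(S)=w$, which concludes the induction.
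\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every graph $G$, $\rw(G)\leq96\,\bfw_1(G)$.
\end{theorem}
\begin{proof}
Let $k=\bfw_1(G)\geq1$, and let $H$ be the twin-free induced subgraph given by Lemma~\ref{lem:twins}. By Lemma~\ref{lem:induced}, $\bfw_1(H)\leq k$. By Lemma~\ref{lem:escape}, $H$ has no barrier of order $2k$. By Lemma~\ref{lem:structure}, $\rw(H)\leq96k$. Hence $\rw(G)\leq\max\{1,\rw(H)\}\leq96k$.
\end{proof}

Together with~\eqref{eq:cw}, this answers the question raised in the introduction.

\begin{corollary}\label{cor:main}
Every class of graphs of bounded blind flip-width has bounded clique-width. More precisely, $\cw(G)<2^{96\,\bfw_1(G)+1}$ for every graph $G$.
\end{corollary}

\paragraph{Remark.}
Theorem~\ref{thm:main} is optimal up to the constant. Indeed, every $n$-vertex graph satisfies $\bfw_1(G)\leq n$, while almost all $n$-vertex graphs have rank-width $n/3-O(1)$~\cite{LLO12}.

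\section{The speed of the Runner}\label{sec:radius}

Theorem~\ref{thm:main} only uses speed one. We now show that nothing is lost by this restriction: $r$ consecutive flips that contain a Runner of speed one can be merged into a single flip that contains a Runner of speed $r$. For blind cops, the independence of the speed is shown in~\cite{BCHO25}.

\begin{theorem}\label{thm:radius}
For every graph $G$ and every integer $r\geq1$, $\bfw_r(G)\leq(2r+2)\,\bfw_1(G)^{r+1}$.
\end{theorem}
\begin{proof}
Let $k=\bfw_1(G)$, and let $(G_1,\dots,G_m)$ be a winning $k$-strategy at speed one. Set $G_i=G$ for $i=0$ and for $i>m$, and let $X_0,X_1,\dots$ be the territories at speed one. Then $X_i=\emptyset$ for all $i\geq m$.

Fix an integer $p\geq0$, and let $J_p=I(G_{p+1})\cup\dots\cup I(G_{p+r})$. For $v\notin J_p$, the \emph{level} of $v$ is the least $j\in\{0,\dots,r\}$ such that $v\in X_{p+j}$, or $r+1$ if there is none. If $v\notin J_p$ and $j<r$, then $v\in X_{p+j}$ implies $v\in X_{p+j+1}$. Hence every vertex of level at most $r$ belongs to $X_{p+r}$.

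Let $H_p$ be obtained from $G$ by deleting every edge with an end in $J_p$, and every edge whose ends have levels differing by at least two.

\begin{claim}\label{cl:flip}
$H_p$ is a $(2r+2)k^{r+1}$-flip of $G$.
\end{claim}
\begin{proofclaim}
Label each $v\notin J_p$ by its level, and each $v\in J_p$ by the least $i\in\{p+1,\dots,p+r\}$ with $v\in I(G_i)$. The two kinds of labels are regarded as distinct, so there are at most $2r+2$ labels. Take the common refinement of the partition by labels and of the partitions defining the flips $G_p,\dots,G_{p+r}$. It has at most $(2r+2)k^{r+1}$ parts.

Let $P,Q$ be two of these parts, possibly equal. If both avoid $J_p$ and their levels differ by at most one, then $G$ and $H_p$ agree between $P$ and $Q$. In all other cases, $H_p$ has no edge between $P$ and $Q$, and we show that the same is true of some $G_i$ with $p\leq i\leq p+r$.

If $P$ or $Q$ lies in $J_p$, take $i$ to be its label. Otherwise, let $P$ have level $j$ and $Q$ have level at least $j+2$. Then $j<r$, and we take $i=p+j$. Indeed, $P\subseteq X_{p+j}$, so a vertex of $Q$ with a neighbour in $P$ in the graph $G_{p+j}$ would belong to $X_{p+j+1}$, contrary to its level.

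Thus $H_p$ agrees with $G_i$ between $P$ and $Q$. Each of $P$ and $Q$ lies in a single part of the partition defining $G_i$. Hence $G$ and $H_p$ agree on all pairs between $P$ and $Q$, or disagree on all of them.
\end{proofclaim}

Consider the strategy $(H_0,H_r,H_{2r},\dots)$ against a Runner of speed $r$. We show that, after the round in which $H_p$ is announced, the territory is contained in $X_p\setminus J_p$. This is true for $p=0$, since $J_0\subseteq I(H_0)$.

Suppose that it is true for $p$. The Runner then starts at a vertex of level $0$ and follows at most $r$ edges of $H_p$. No such edge enters $J_p$, and each changes the level by at most one. So the Runner ends in $X_{p+r}$, and loses if this vertex is in $J_{p+r}\subseteq I(H_{p+r})$. This proves the statement for $p+r$. The territory is empty as soon as $p\geq m$.
\end{proof}

\begin{corollary}\label{cor:radius}
A class of graphs has bounded blind flip-width if and only if $\bfw_1$ is bounded on it.
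\end{corollary}

\section{A converse through recontamination}\label{sec:converse}

The \emph{local complementation} at a vertex $v$ complements the subgraph induced by the neighbours of $v$. A \emph{vertex-minor} of $H$ is a graph obtained from $H$ by local complementations and vertex deletions. Every graph is a vertex-minor of each of its subdivisions, since a subdividing vertex can be removed by a local complementation at it followed by its deletion. We use two published results. First, taking a vertex-minor does not increase the rank-width~\cite{Oum05}. Second, every graph of rank-width $w$ is a vertex-minor (in fact, a pivot-minor) of a graph of treewidth at most $2w$~\cite{KO14}.

\subsection{Subdivisions of graphs of bounded treewidth}

An \emph{inspection} of a graph $H$ is a sequence $(S_1,\dots,S_m)$ of sets of vertices; the vertices of $S_i$ are \emph{probed} in round $i$. Let $Y_0=V(H)$ and $Y_i=N_H[Y_{i-1}]\setminus S_i$. After round $i$, the vertices of $Y_i$ are \emph{contaminated} and the others are \emph{clean}. The inspection \emph{clears} $H$ if $Y_m=\emptyset$.

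\begin{lemma}\label{lem:inspection}
If $H$ is cleared by an inspection that probes at most $c$ vertices per round, then $\bfw_1(H)\leq c+2^c$.
\end{lemma}
\begin{proof}
Let $H_i$ be obtained from $H$ by deleting the edges with an end in $S_i$. This is a $(c+2^c)$-flip of $H$: make each vertex of $S_i$ a part, and group the other vertices according to their neighbours in $S_i$. Each $H_i$ is a subgraph of $H$ in which $S_i$ is isolated. By induction, the territories of $(H_1,\dots,H_m)$ satisfy $X_i\subseteq Y_i$.
\end{proof}

The next lemma is essentially due to Buffi\`ere et al.~\cite{BCHO25}, and we prove it for completeness. The proof uses the technique applied to trees in~\cite{BL22,DFGN23}. Before leaving a vertex, we push the contamination so far along the incident paths that it cannot come back while we are away.

\begin{lemma}\label{lem:subdivision}
Every graph $F$ of treewidth $t$ has a subdivision that is cleared by an inspection probing at most $t+3$ vertices per round.
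\end{lemma}
\begin{proof}
Fix a rooted tree-decomposition of $F$ of width $t$, with bags $B_x$, and order the children of each node. Assign each edge $e$ of $F$ to a node whose bag contains both ends of $e$. The edge $e$ is replaced by a path $P_e$ of length at least two, whose length is chosen below.

Let $u$ be an end of $e$, and write $P_e=(u=p_0,p_1,p_2,\dots)$. To \emph{push from $u$ along $e$ for $z$ rounds}, we probe $u$, $p_i$ and $p_{i+1}$ in the $i$-th of these rounds. By induction, $p_0,\dots,p_{i+1}$ are clean after that round. Afterwards, as long as $u$ stays clean, this clean initial segment loses at most one vertex per round. In particular, if $p_0,\dots,p_z$ are clean at some time, then $u$ cannot be contaminated through $P_e$ in the next $z$ rounds. If both ends of $e$ are probed throughout, we can push until all of $P_e$ is clean; we call this \emph{sweeping} $e$.

We define a procedure $\mathrm{Visit}(x)$ recursively, and denote its number of rounds by $\tau_x$. It first probes $B_x$ for one round. Next, it sweeps the edges assigned to $x$, one after the other, while probing $B_x$. Then, for each child $y$ of $x$ in order, it performs the following steps.
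\begin{enumerate}
\item List the pairs $(u_1,e_1),\dots,(u_q,e_q)$ such that $u_j\in B_x\setminus B_y$ and $e_j$ is an edge at $u_j$ that has not yet been swept. For $j=1,\dots,q$, push from $u_j$ along $e_j$ for $2^{q-j}\tau_y$ rounds, while probing $B_x$.
\item Run $\mathrm{Visit}(y)$.
\item Probe $B_x$ for one round.
\end{enumerate}
The inspection is $\mathrm{Visit}$ applied to the root. Each round probes one bag and at most two further vertices. The pushes that follow the $j$-th one in Step~1 last $(2^{q-j}-1)\tau_y$ rounds in total. Hence, at the start of Step~2, the first $\tau_y$ vertices after $u_j$ on $P_{e_j}$ are clean, for every $j$.

We now choose the lengths so that all pushes fit inside their paths. The order in which edges are swept does not depend on the lengths, and $\tau_y$ depends only on the lengths of the edges assigned to the subtree of $y$. An edge $e_j$ listed in Step~1 is not assigned to this subtree, because $u_j$ lies in none of its bags. So $e_j$ is swept after $\mathrm{Visit}(y)$ has ended. We can therefore choose the lengths in the order of sweeping, making $P_e$ longer than $2^{2|E(F)|}\tau_y+2$ for every $y$ whose visit ends before $e$ is swept.

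It remains to show that a vertex of $F$ stays clean once it has been probed, and that a path stays clean once it has been swept. Consider the first round in which this fails. The internal vertices of a swept path had only clean neighbours before that round. So the failure occurs at a previously probed vertex $u$ of $F$, which is not probed in this round and is contaminated through a path $P_e$ that is not yet swept.

The bags probed in successive rounds follow a depth-first traversal of the decomposition. The nodes whose bags contain $u$ form a subtree. The traversal has left this subtree, and it will return to it in order to sweep $e$. It must therefore have left from a node $x$ to a child $y$ with $u\in B_x\setminus B_y$, and the current round belongs to $\mathrm{Visit}(y)$. The pair $(u,e)$ was listed in Step~1 for $y$. Thus $u$ cannot be contaminated through $P_e$ during the $\tau_y$ rounds of $\mathrm{Visit}(y)$, a contradiction.

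In the end, every vertex of $F$ has been probed and every edge has been swept, so the subdivision is clean.
\end{proof}

\subsection{A characterisation of bounded clique-width}

\begin{theorem}\label{thm:converse}
Every graph $G$ of rank-width $w$ is a vertex-minor of a graph $H$ with $\bfw_1(H)\leq2^{2w+4}$. Conversely, if $G$ is a vertex-minor of any graph $H$, then $\bfw_1(H)\geq w/96$.
\end{theorem}
\begin{proof}
By~\cite{KO14}, $G$ is a vertex-minor of a graph $F$ of treewidth at most $2w$. Let $H$ be the subdivision of $F$ given by Lemma~\ref{lem:subdivision}. Then $G$ is a vertex-minor of $H$, and Lemma~\ref{lem:inspection} gives $\bfw_1(H)\leq2w+3+2^{2w+3}\leq2^{2w+4}$. For the converse, $w\leq\rw(H)\leq96\,\bfw_1(H)$ by~\cite{Oum05} and Theorem~\ref{thm:main}.
\end{proof}

Combining this with~\eqref{eq:cw} and Corollary~\ref{cor:radius}, we obtain the following.

\begin{corollary}\label{cor:char}
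A class $\mathcal{C}$ has bounded clique-width if and only if there is a class $\mathcal{D}$ of bounded blind flip-width such that every graph in $\mathcal{C}$ is a vertex-minor of a graph in $\mathcal{D}$.
\end{corollary}

The passage to vertex-minors cannot be omitted. As in the sparse games~\cite{BL22,BCHO25}, binary trees show this, although they have rank-width one.

\begin{proposition}\label{prop:trees}
Let $T_d$ be obtained from the complete binary tree of height $d\geq2$ by attaching a new pendant vertex to each leaf. Then $\bfw_1(T_d)=\Omega(d/\log d)$.
\end{proposition}
\begin{proof}
The tree $T_d$ is twin-free, has maximum degree $3$, and has more than $2^d$ vertices. Let $Z$ be a set of vertices with $\rho(Z)<a$. Every non-zero column of the matrix of this cut has a non-zero entry in one of the rows of a fixed row basis. So there are fewer than $3a$ non-zero columns, and fewer than $9a$ edges leave $Z$.

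The indicator function of $Z$ is a signed sum of the indicator functions of the subtrees hanging below these edges, and possibly of the whole tree. Such subtrees have at most $d+2$ different sizes. Hence $|Z|$ takes at most $(2d+5)^{9a}$ values.

If $(2d+5)^{9a}<2^d$, then some size $s$ with $1\leq s<|V(T_d)|$ is never attained, and $(V(T_d),s)$ is a barrier of order $a$. We conclude by Lemma~\ref{lem:escape}.
\end{proof}

On the other hand, by Lemmas~\ref{lem:inspection} and~\ref{lem:subdivision}, suitable subdivisions of the trees $T_d$ have bounded blind flip-width. They have unbounded pathwidth, and hence unbounded linear clique-width~\cite{AK15}. Therefore, bounded blind flip-width lies strictly between bounded linear clique-width and bounded clique-width.

\section{Some Future Directions}\label{sec:future}

We proved that an invisible Runner of speed one cannot be isolated with few parts in a graph of large rank-width, and that, up to vertex-minors, large rank-width is the only obstruction. Several questions remain.

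The first is to describe the classes of bounded blind flip-width themselves. Barriers account both for graphs of large rank-width and for the trees of Proposition~\ref{prop:trees}. However, they only record the sizes of cuts, whereas the strategy of Lemma~\ref{lem:subdivision} also depends on how long each subgraph takes to clear. We do not know whether a twin-free graph with no barrier of large order must have small blind flip-width, even if it is a tree.

The other questions are quantitative. We made no attempt to optimise the constant $96$ in Theorem~\ref{thm:main}. It would be interesting to know whether the exponential dependence on $r$ in Theorem~\ref{thm:radius} is necessary, and whether the upper bound in Theorem~\ref{thm:converse} can be made polynomial in the rank-width.

\end{document}
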